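\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{subsection}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\End}{\operatorname{End}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}

\begin{document}

\title{A short proof of the basis theorem for quantum wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Nakano and Xiang determined the parameters $Q=(R,S,\rho,\sigma)$ for which
the quantum wreath product $B\wr_Q\cH(d)$ has a basis of
Poincar\'e--Birkhoff--Witt type. Their proof rests on a ``grand loop'', a
simultaneous induction on six statements about recursively defined operators.
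In this paper the theorem is proved, in full generality, without that
induction. The generators act on a free module by a closed formula, and the
quadratic and braid relations all follow from one observation about kernels.
The identities that make the conditions on $Q$ necessary also make them
sufficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Many deformations of the group algebra of a wreath product $G\wr\Sigma_d$ are
generated by a tensor power $B^{\otimes d}$ and Hecke-like elements
$H_1,\dots,H_{d-1}$. Lai, Nakano and Xiang \cite{LNX24} brought such algebras
under a single definition, the \emph{quantum wreath product} $B\wr_Q\cH(d)$,
which covers the affine Hecke algebra of $\mathrm{GL}_d$, its degenerate
version, and the Hu algebra. Their basis theorem \cite[Theorem~3.3.1]{LNX24}
says that the elements $H_w$ $(w\in\Sigma_d)$ form a basis over $B^{\otimes d}$,
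on either side, exactly when $Q$ satisfies an explicit list of conditions.
Necessity comes from comparing coefficients, and the difficulty lies in
sufficiency. The purpose of this paper is to give a short and complete proof of
the theorem (see Theorem~\ref{thm:basis}).

We fix a commutative ring $K$. Algebras are associative and unital over $K$,
and $\otimes$ means $\otimes_K$.

\subsection{Earlier Work}
The proof in \cite[Section~5 and Appendix~B]{LNX24} constructs a \emph{right}
action on a free \emph{left} $B^{\otimes d}$-module. A coefficient must then be
moved across an entire reduced word, so the operators are defined recursively
and depend at first on a choice of reduced expressions. The defining relations
and the independence of this choice are established together by the grand loop
induction.

Elias \cite{E22} had earlier proved a diamond lemma for Hecke-type algebras over
commutative base rings, using Manin--Schechtman theory. Recently Minets
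\cite{M26} extended the basis theorem to symmetric monoidal categories by
carrying over the proofs of \cite{LNX24}. He also found a much shorter
criterion for a class of algebras in which $\rho$ is inner; that criterion is
deduced from the basis theorem.

\subsection{Features of the Proof}
The argument given here has three ingredients.
\begin{enumerate}[(A)]
\item The algebra acts on the side on which the coefficients are written. Each
$H_i$ then crosses a single coefficient, and its action has the closed form
\eqref{eq:h}.
\item Let $z$ be the difference between the two sides of a quadratic or braid
relation, viewed as an operator. The conditions on $Q$ imply that $zg$ is a
left multiple of $z$ whenever $g$ is a coefficient or one of the $H_i$ occurring
in the relation. Hence $\ker z$ is stable under these elements.
\item By construction, $z$ kills the basis vectors indexed by shortest coset
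representatives of the corresponding parabolic subgroup. These vectors generate
the module under the elements in (B), so $z=0$.
\end{enumerate}

Building the regular representation on a free module is a classical method. For
scalar coefficients, \eqref{eq:h} is the operator of
\cite[Ch.~IV, \S2, Exercise~23]{Bo68} and \cite[\S\S7.1--7.3]{H90}, where the
verification relies on a commuting family of right operators; see \cite{Ca} for
another construction in that case. Checking a braid relation on dihedral cosets
is also a familiar device. For $d=2$, property (B) is the usual condition for a
polynomial to be invariant in an Ore extension, and the link with Ore
extensions is noted in \cite[\S3.2]{LNX24}. Finally, the expansions in
Lemma~\ref{lem:exp} are, up to rearrangement, those used for necessity in
\cite[Appendix~B.1]{LNX24}. Our contribution is to show, through (A)--(C), that
these same expansions prove sufficiency. No result of \cite{LNX24} is assumed.

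\subsection{}
Section~\ref{sec:pre} states the two standard facts on symmetric groups that we
use. Section~\ref{sec:qwp} contains the definitions, the proof of necessity and
the statement of the theorem. The proof is completed in
Section~\ref{sec:basis}.

\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric Groups}
Write $s_1,\dots,s_{d-1}$ for the simple transpositions in $\Sigma_d$ and $\ell$
for the length function. For $J\subseteq\{1,\dots,d-1\}$, let
$\Sigma_J=\langle s_j\mid j\in J\rangle$, and let ${}^J\Sigma$ be the set of
shortest representatives of the cosets $\Sigma_Jw$.
\begin{enumerate}[(F1)]
\item Any two reduced expressions of an element of $\Sigma_d$ are connected by
braid moves \cite[Theorem~3.3.1]{BB05}.
\item One has $\ell(ux)=\ell(u)+\ell(x)$ for all $u\in\Sigma_J$ and
$x\in{}^J\Sigma$ \cite[\S1.10]{H90}.
\end{enumerate}

\section{Quantum Wreath Products}\label{sec:qwp}

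\subsection{The Definition}
Let $B$ be an algebra that is free over $K$, let $d\geq2$, and put
$C=B^{\otimes d}$. For $Z\in B\otimes B$, let $Z_i\in C$ be $Z$ placed in the
factors $i,i+1$, with $1$ elsewhere. For $f\in\End_K(B\otimes B)$, let
$f_i\in\End_K(C)$ act as $f$ on these two factors and as the identity on the
others.

\begin{Def}[{\cite[\S3.1]{LNX24}}]
Let $Q=(R,S,\rho,\sigma)$, where $R,S\in B\otimes B$,
$\rho,\sigma\in\End_K(B\otimes B)$, and $\sigma$ is bijective. The
\emph{quantum wreath product} $A=B\wr_Q\cH(d)$ is obtained from the algebra $C$
by adjoining generators $H_1,\dots,H_{d-1}$ subject to
\begin{align*}
&\text{(wreath relations)} && H_ia=\sigma_i(a)H_i+\rho_i(a)\quad(a\in C),\\
&\text{(quadratic relations)} && H_i^2=S_iH_i+R_i,\\
&\text{(braid relations)} && H_iH_jH_i=H_jH_iH_j\quad(|i-j|=1),\\
& && H_iH_j=H_jH_i\quad(|i-j|>1).
\end{align*}
\end{Def}

By (F1), the product $H_w=H_{i_1}\cdots H_{i_n}$ is the same for all reduced
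expressions $w=s_{i_1}\cdots s_{i_n}$.

\subsection{Necessary Conditions}
We list the conditions of \cite[\S3.2]{LNX24}, with the labels used in
\cite{LM25}. Maps are composed from right to left, and $l_X$, $r_X$ denote left
and right multiplication by $X$. The first four conditions take place in
$B\otimes B$, with $a,b$ arbitrary:
\begin{gather}
\sigma(1)=1,\qquad \rho(1)=0, \tag{P1}\label{P1}\\
\sigma(ab)=\sigma(a)\sigma(b),\qquad \rho(ab)=\sigma(a)\rho(b)+\rho(a)b,
\tag{P2}\label{P2}\\
\sigma(S)S+\rho(S)+\sigma(R)=S^2+R,\qquad \rho(R)+\sigma(S)R=SR,
\tag{P3}\label{P3}\\
r_S\sigma^2+\rho\sigma+\sigma\rho=l_S\sigma,\qquad
r_R\sigma^2+\rho^2=l_S\rho+l_R. \tag{P4}\label{P4}
\end{gather}
The other five take place in $B^{\otimes3}$, for both orderings of
$\{i,j\}=\{1,2\}$:
\begin{gather}
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j,\qquad
\rho_i\sigma_j\sigma_i=\sigma_j\sigma_i\rho_j, \tag{P5}\label{P5}\\
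\rho_i\sigma_j\rho_i
=r_{S_j}\sigma_j\rho_i\sigma_j+\rho_j\rho_i\sigma_j+\sigma_j\rho_i\rho_j,
\tag{P6}\label{P6}\\
\rho_i\rho_j\rho_i+r_{R_i}\sigma_i\rho_j\sigma_i
=\rho_j\rho_i\rho_j+r_{R_j}\sigma_j\rho_i\sigma_j, \tag{P7}\label{P7}\\
\sigma_j\sigma_i(S_j)=S_i,\qquad \sigma_j\sigma_i(R_j)=R_i,\qquad
\rho_j\sigma_i(S_j)=0=\rho_j\sigma_i(R_j), \tag{P8}\label{P8}\\
\sigma_j\rho_i(S_j)S_j+\rho_j\rho_i(S_j)+\sigma_j\rho_i(R_j)=0
=\rho_j\rho_i(R_j)+\sigma_j\rho_i(S_j)R_j. \tag{P9}\label{P9}
\end{gather}
Call $Q$ \emph{admissible} if it satisfies \eqref{P1}--\eqref{P4} and, when
$d\geq3$, also \eqref{P5}--\eqref{P9}.

A condition in $B^{\otimes m}$, with $m\leq d$, has a copy in $C$ at any $m$
consecutive factors, and it is equivalent to each of its copies. Indeed, the
copy follows by evaluating on pure tensors. Conversely, the map
$B^{\otimes m}\to C$ that pads with $1$'s is injective, since multiplying the
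extra factors into their neighbors gives a $K$-linear left inverse. We therefore
use the same labels for the copies.

The next lemma will be applied twice: to $A$ for necessity, and to an
endomorphism algebra for sufficiency. Coefficients are computed in $C$ and then
mapped to $E$.

\begin{lem}\label{lem:exp}
Let $C\to E$ be an algebra homomorphism, and let $H_1,\dots,H_{d-1}\in E$
satisfy the wreath relations. Let $a\in C$.
\begin{enumerate}[\rm(a)]
\item For all $i$ and $j$,
\begin{equation}\label{eq:HHa}
H_jH_ia=\sigma_j\sigma_i(a)H_jH_i+\rho_j\sigma_i(a)H_i
+\sigma_j\rho_i(a)H_j+\rho_j\rho_i(a).
\end{equation}
\item Fix $i$, omit it from the notation, and put $z=H^2-SH-R$. Then
\begin{align}
za-\sigma^2(a)z
&=(r_S\sigma^2+\rho\sigma+\sigma\rho-l_S\sigma)(a)\,H \label{eq:za}\\
&\qquad+(r_R\sigma^2+\rho^2-l_S\rho-l_R)(a),\notag\\
zH-(H+\sigma(S)-S)z
&=\bigl(\sigma(S)S+\rho(S)+\sigma(R)-S^2-R\bigr)H \label{eq:zH}\\
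&\qquad+\rho(R)+\sigma(S)R-SR.\notag
\end{align}
\item If the quadratic relations also hold in $E$, then for $|i-j|=1$,
\begin{align}
H_iH_jH_ia
&=\sigma_i\sigma_j\sigma_i(a)H_iH_jH_i+\sigma_i\sigma_j\rho_i(a)H_iH_j
 +\rho_i\sigma_j\sigma_i(a)H_jH_i \label{eq:HHHa}\\
&\quad+(r_{S_i}\sigma_i\rho_j\sigma_i+\rho_i\rho_j\sigma_i
 +\sigma_i\rho_j\rho_i)(a)H_i+\rho_i\sigma_j\rho_i(a)H_j\notag\\
&\quad+(\rho_i\rho_j\rho_i+r_{R_i}\sigma_i\rho_j\sigma_i)(a),\notag\\
H_jH_iH_j^2
&=\sigma_j\sigma_i(S_j)H_jH_iH_j+\sigma_j\sigma_i(R_j)H_jH_i
 +\rho_j\sigma_i(S_j)H_iH_j \label{eq:HHHH}\\
&\quad+\rho_j\sigma_i(R_j)H_i
 +\bigl(\sigma_j\rho_i(S_j)S_j+\rho_j\rho_i(S_j)+\sigma_j\rho_i(R_j)\bigr)H_j
 \notag\\
&\quad+\rho_j\rho_i(R_j)+\sigma_j\rho_i(S_j)R_j.\notag
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the wreath relation applied twice. For (b), the wreath relation and
the case $i=j$ of (a) give
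\begin{align*}
za&=\sigma^2(a)H^2+(\rho\sigma+\sigma\rho-l_S\sigma)(a)H
 +(\rho^2-l_S\rho-l_R)(a),\\
zH-Hz&=H(SH+R)-(SH+R)H\\
&=(\sigma(S)-S)H^2+(\rho(S)+\sigma(R)-R)H+\rho(R).
\end{align*}
Now substitute $H^2=z+SH+R$. To obtain \eqref{eq:HHHa}, multiply \eqref{eq:HHa}
on the left by $H_i$, move this $H_i$ across the four coefficients, and replace
the one occurrence of $H_i^2$ by $S_iH_i+R_i$. To obtain \eqref{eq:HHHH}, write
$H_jH_iH_j^2=(H_jH_iS_j)H_j+H_jH_iR_j$, apply \eqref{eq:HHa} with $a=S_j$ and
$a=R_j$, and replace the one occurrence of $H_j^2$ by $S_jH_j+R_j$.
\end{proof}

\begin{prop}\label{prop:nec}
If the elements $H_w\in A$ $(w\in\Sigma_d)$ are left linearly independent over
$C$, then $Q$ is admissible.
\end{prop}

\begin{proof}
Take $E=A$ and compare coefficients of the $H_w$. The equalities
$H_1\cdot1=H_1$ and $H_1(ab)=(H_1a)b$ give \eqref{P1} and \eqref{P2}. Since
$z=0$ in $A$, equations \eqref{eq:zH} and \eqref{eq:za} give \eqref{P3} and
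\eqref{P4}. Now let $d\geq3$ and $\{i,j\}=\{1,2\}$. The left side of
\eqref{eq:HHHa} is symmetric in $i$ and $j$, which gives
\eqref{P5}--\eqref{P7}. Comparing \eqref{eq:HHHH} with
$H_jH_iH_j^2=H_i^2H_jH_i=S_iH_jH_iH_j+R_iH_jH_i$ gives \eqref{P8} and
\eqref{P9}.
\end{proof}

\subsection{Structure Theory}
Fix a $K$-basis $\{b_i\}_{i\in I}$ of $B$. The elements
$b_\lambda=b_{\lambda_1}\otimes\dots\otimes b_{\lambda_d}$, for
$\lambda\in I^d$, then form a $K$-basis of $C$.

\begin{thm}[{Lai--Nakano--Xiang \cite[Theorem~3.3.1]{LNX24}}]\label{thm:basis}
For $A=B\wr_Q\cH(d)$, these three statements are equivalent:
\begin{enumerate}[\rm(a)]
\item $Q$ is admissible;
\item the elements $b_\lambda H_w$ $(\lambda\in I^d,\ w\in\Sigma_d)$ form a
$K$-basis of $A$;
\item the elements $H_wb_\lambda$ $(\lambda\in I^d,\ w\in\Sigma_d)$ form a
$K$-basis of $A$.
\end{enumerate}
\end{thm}

\section{Basis Theorem for Quantum Wreath Products}\label{sec:basis}

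\subsection{}\label{sec:V}
Let $Q$ be arbitrary for the moment. Let $V=\bigoplus_{w\in\Sigma_d}Ce_w$ be a
free left $C$-module and put $E=\End_K(V)$, so that left multiplication is an
algebra homomorphism $C\to E$. Define $h_i\in E$ by
\begin{equation}\label{eq:h}
h_i(ae_w)=\rho_i(a)e_w+
\begin{cases}
\sigma_i(a)\,e_{s_iw}&\text{if }\ell(s_iw)>\ell(w),\\
\sigma_i(a)\,(S_ie_w+R_ie_{s_iw})&\text{if }\ell(s_iw)<\ell(w),
\end{cases}
\end{equation}
and let $\phi:V\to A$ be the left $C$-linear map $ae_w\mapsto aH_w$.

In the first case of \eqref{eq:h} one has $H_iH_w=H_{s_iw}$, and in the second
$H_iH_w=H_i^2H_{s_iw}=S_iH_w+R_iH_{s_iw}$. The wreath relation in $A$ therefore
gives
\begin{equation}\label{eq:phi}
\phi(h_iv)=H_i\,\phi(v)\qquad(v\in V).
\end{equation}
Thus the image of $\phi$ is a left ideal containing $1$, and $\phi$ is
surjective.

\subsection{Kernel Argument}
In this subsection $Q$ is admissible. By \eqref{P1}, we have
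$h_ie_w=e_{s_iw}$ whenever $\ell(s_iw)>\ell(w)$. Together with (F2), this shows
that
\begin{equation}\label{eq:up}
h_{j_1}\cdots h_{j_n}e_x=e_{ux}
\qquad\text{if $x\in{}^J\Sigma$ and $u=s_{j_1}\cdots s_{j_n}$ is reduced, with
all $j_k\in J$.}
\end{equation}

\begin{lem}\label{lem:ker}
Let $J\subseteq\{1,\dots,d-1\}$ and $z\in E$. Suppose that
\begin{enumerate}[\rm(i)]
\item $ze_x=0$ for all $x\in{}^J\Sigma$;
\item $za\in Ez$ and $zh_j\in Ez$ for all $a\in C$ and $j\in J$.
\end{enumerate}
Then $z=0$.
\end{lem}

\begin{proof}
By (ii), $\ker z$ is stable under $C$ and under the $h_j$ with $j\in J$. By (i)
and \eqref{eq:up}, it contains $ae_{ux}$ for all $a\in C$, $u\in\Sigma_J$ and
$x\in{}^J\Sigma$. These vectors span $V$.
\end{proof}

\begin{prop}\label{prop:mod}
The assignment $H_i\mapsto h_i$ extends the action of $C$ on $V$ to an action
of $A$.
\end{prop}

\begin{proof}
\emph{Step 1: the wreath relations.} By \eqref{P1}, formula \eqref{eq:h} reads
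$h_i(be_w)=\sigma_i(b)h_i(e_w)+\rho_i(b)e_w$. Hence, for $a,b\in C$, condition
\eqref{P2} gives
\begin{align*}
h_i(abe_w)
&=\sigma_i(a)\sigma_i(b)h_i(e_w)+\sigma_i(a)\rho_i(b)e_w+\rho_i(a)be_w\\
&=\bigl(\sigma_i(a)h_i+\rho_i(a)\bigr)(be_w).
\end{align*}
So parts (a) and (b) of Lemma~\ref{lem:exp} apply to the $h_i\in E$.

\smallskip
\emph{Step 2: the quadratic relations.} Take $J=\{i\}$ and
$z=h_i^2-S_ih_i-R_i$. For $x\in{}^J\Sigma$,
\[
ze_x=h_ie_{s_ix}-S_ie_{s_ix}-R_ie_x=0.
\]
The right sides of \eqref{eq:za} and \eqref{eq:zH} vanish by \eqref{P4} and
\eqref{P3}, so $za$ and $zh_i$ lie in $Ez$. Lemma~\ref{lem:ker} gives $z=0$.
Part (c) of Lemma~\ref{lem:exp} now applies as well.

\smallskip
\emph{Step 3: the braid relations for $|i-j|=1$.} Take $J=\{i,j\}$ and
$z=h_ih_jh_i-h_jh_ih_j$. For $x\in{}^J\Sigma$, equation \eqref{eq:up} gives
$ze_x=e_{s_is_js_ix}-e_{s_js_is_jx}=0$. Subtract from \eqref{eq:HHHa} the same
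identity with $i$ and $j$ interchanged. By \eqref{P5}--\eqref{P7}, what remains
is
\[
za=\sigma_i\sigma_j\sigma_i(a)\,z.
\]
By \eqref{P8} and \eqref{P9}, equation \eqref{eq:HHHH} reads
$h_jh_ih_j^2=S_ih_jh_ih_j+R_ih_jh_i$. Together with Step~2, this yields
\[
zh_j+h_iz=h_i^2h_jh_i-h_jh_ih_j^2=S_iz.
\]
Thus $zh_j\in Ez$. Interchanging $i$ and $j$ only changes the sign of $z$, so
$zh_i\in Ez$ too. Lemma~\ref{lem:ker} gives $z=0$.

\smallskip
\emph{Step 4: the braid relations for $|i-j|>1$.} Take $J=\{i,j\}$ and
$z=h_ih_j-h_jh_i$. Again $ze_x=0$ for $x\in{}^J\Sigma$, by \eqref{eq:up}. The
maps $\sigma_i,\rho_i$ commute with $\sigma_j,\rho_j$ because they act on
disjoint factors, so \eqref{eq:HHa} gives $za=\sigma_i\sigma_j(a)z$. By
\eqref{P1} and Step~1, $h_i$ commutes with $S_j$ and $R_j$. Hence
\[
zh_j+h_jz=h_ih_j^2-h_j^2h_i=S_jz.
\]
Thus $zh_j\in Ez$, and by symmetry $zh_i\in Ez$. Lemma~\ref{lem:ker} gives
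$z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}
Statement (b) says precisely that $\phi$ is bijective. Hence (b) implies (a) by
Proposition~\ref{prop:nec}.

Assume (a). Then $V$ is an $A$-module by Proposition~\ref{prop:mod}, and
$(aH_w)\cdot e_1=ae_w$ by \eqref{eq:up} with $x=1$. In other words,
$\phi(v)\cdot e_1=v$ for every $v\in V$, so $\phi$ is injective. It is
surjective by Section~\ref{sec:V}, and (b) follows.

It remains to compare (b) and (c), with $Q$ arbitrary. Choose a reduced
expression $w=s_{i_1}\cdots s_{i_n}$ for each $w$, and define $\theta\in E$ by
$\theta(ae_w)=h_{i_1}\cdots h_{i_n}(ae_1)$. By \eqref{eq:phi} we have
$\phi\theta(ae_w)=H_wa$, so (c) says precisely that $\phi\theta$ is bijective.
By \eqref{eq:h},
\[
\theta(ae_w)\in\sigma_{i_1}\cdots\sigma_{i_n}(a)\,e_w
+\sum_{\ell(y)<\ell(w)}Ce_y.
\]
Thus $\theta$ is block triangular with bijective diagonal blocks, and so it is
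bijective. Therefore (b) and (c) are equivalent. \qed

\begin{rmk}
The bijectivity of $\sigma$ was used only for (c), and the freeness of $B$ only
to speak of $K$-bases. Without either hypothesis, the proof shows that the
$H_w$ form a basis of $A$ as a left $C$-module if and only if $Q$ is admissible.
\end{rmk}

\subsection{The Grand Loop and the Diamond Lemma}
The six statements of the grand loop \cite[\S5.2]{LNX24} are accounted for as
follows. Multiplicativity of the action of $C$ and independence of reduced
expressions ($M[\ell]$ and $R[\ell]$ there) need no proof, because $C$ acts by
left multiplication and \eqref{eq:h} involves no choices. The wreath relation
$W[\ell]$ corresponds to Step~1. The relations $Q[\ell]$, $B_3[\ell]$ and
$B_2[\ell]$ correspond to the three applications of Lemma~\ref{lem:ker}. Each
relation is proved on all of $V$ before the next is considered.

Elias' criterion \cite{E22} includes an ambiguity on four strands. Nothing of
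this kind arises above, since each relation is checked using only the generators
that occur in it. Our argument does use that the braid relations hold without
correction terms, as they do in every quantum wreath product of \cite{LNX24}. We
make no claim about the deformed braid relations allowed in \cite{E22,M26}.

\end{document}
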